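# Casimir operators of extended Poincaré supersymmetry in arbitrary harmonic superspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Casimir operators of Poincaré supersymmetry on harmonic superfields in any dimension $d\ge4$, with any number of supercharges and any scalar central charges. One formula gives the "long" harmonic derivatives in the off-shell, massive, BPS and massless cases. These derivatives are conjugate to the ordinary ones by an explicit bridge that removes the harmonics from the Grassmann analyticity conditions. This yields the decomposition of any analytic superfield into irreducible multiplets, with multiplicities and closed-form projectors. The shifts $-2$ and $-1$ of the harmonic charge, recently found for $4D,\ \mathcal N=2$, are two values of one trace. As applications we treat BPS hypermultiplets and $\mathcal N=2$ higher spins, and find the full off-shell content and a Green operator of the $\mathcal N=3$ gauge multiplet.

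## 1 Introduction

An irreducible multiplet of extended supersymmetry is labelled by its mass, central charges, superspin and superisospin [1–3]. To read these labels off a superfield, or to build the projectors that enter propagators, one needs the Casimir operators in terms of covariant derivatives.

For harmonic superfields [4, 5], Eremeev and Ivanov [6] recently solved this problem for $4D,\ \mathcal N=2$ supersymmetry without central charges. They expressed the superisospin through non-local derivatives $\nabla^{\pm\pm},\nabla^0$, which form $su(2)$ and shift the harmonic charge of analytic superfields by $-2$. For massless fields they introduced separate vector operators $\mathbb W^{\pm\pm}_{\alpha\dot\alpha},\mathbb W^0_{\alpha\dot\alpha}$, with a shift by $-1$. They left open the extensions to $\mathcal N=3$, to central charges, and to supergravity and higher spins.

Here we solve the problem for every Poincaré superalgebra in $d\geq4$ with scalar central charges, and for every Lorentz-invariant Grassmann analyticity. The main results are the long derivatives (3.7) and the decomposition formula (4.1). Their consequences include:

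- the content of all $(\mathcal N,p,q)$ analytic superfields, eq. (4.4);
- the long derivatives for $\mathcal N=2$ with a complex central charge and for the minimal $5D$ and $6D$ algebras, eq. (3.11);
- the fact that the projectors of [6] have only a simple pole in $\Box$, by eq. (4.7);
- the identity $\mathbb W_{\alpha\dot\alpha}=\partial_{\alpha\dot\alpha}\nabla$, which reduces the massless algebra of [6] to ordinary $su(2)$, eq. (5.2);
- the off-shell multiplicities and a Green operator of the $\mathcal N=3$ gauge multiplet, eqs. (6.6) and (6.7).

Several ingredients are known. Subtracting a supercharge bilinear from a bosonic generator is the method of [1–3, 7]. Superspin in higher dimensions, including the effect of central charges, was discussed in [8], and massless invariants in six dimensions were constructed in [9]. The off-shell $\mathcal N=2$ superisospin tower goes back to [4, 5]. Harmonic superspaces for higher $\mathcal N$ were developed in [10–12], their short multiplets were classified in [13], and $\mathcal N=3$ gauge theory was quantized in [14]. The Laplacian identity in section 6.3 is a case of Kostant's formula [15]. We are not aware of earlier versions of the general formulas (3.7), (4.1), or of (6.6), (6.7).

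Section 2 fixes the notation and section 3 constructs the Casimir operators. Section 4 gives the superisospin expansions, section 5 treats the massless and BPS cases, and section 6 contains examples. Two $SU(3)$ computations are placed in the appendices.

## 2 Definitions and notations

### 2.1 Supersymmetry

A multiplet is induced from its states at one momentum. We therefore fix a real momentum $P\neq0$ and the values of the central charges. Let $S$ be the complexified space of supercharges, with basis $s_A$. Their anticommutator is then a numerical symmetric form $\Gamma_{AB}$ on $S$.

Let $K$ be a compact, connected, simply connected group of $R$-symmetries that preserve the central charges, with Lie algebra $\mathfrak k$. Let $\mathfrak l$ be the little algebra of $P$, together with any $U(1)$ $R$-symmetries that commute with $K$ and preserve the central charges. An element $X\in\mathfrak l\oplus\mathfrak k$ acts as $Xs_A=X^B{}_As_B$ and preserves $\Gamma$. Put
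$$
S_0=\ker\Gamma,\qquad \bar S=S/S_0,\qquad r=\dim\bar S. \tag{2.1}
$$
Off shell and for long massive multiplets $S_0=0$, and we speak of *full rank*. For massless and BPS multiplets $S_0\ne0$. The number $r$ is even, because a spatial rotation fixing $P$ splits $\bar S$ into two dually paired eigenspaces of spin $\pm\frac12$.

### 2.2 Superspace and superfields

Up to normalization, the spinor derivatives and supercharges are
$$
D_A=\partial_A+\tfrac12\Gamma_{AB}\theta^B,\qquad Q_A=\partial_A-\tfrac12\Gamma_{AB}\theta^B. \tag{2.2}
$$
Thus $\{D_A,D_B\}=-\{Q_A,Q_B\}=\Gamma_{AB}$ and $\{D_A,Q_B\}=0$. We write $D(s)=s^AD_A$ and $Q(s)=s^AQ_A$. A superfield takes values in a finite-dimensional representation $E$ of $\mathfrak l$, with matrices $\mathcal M(X)$. The coordinates $\theta$ are rotated by $X^\theta=-X^B{}_A\theta^A\partial_B$.

For $s\in S_0$ we have $D(s)=Q(s)=s^A\partial_A$, and these operators vanish in any unitary representation. So we impose
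$$
D(s)\Phi=0,\qquad s\in S_0. \tag{2.3}
$$
At full rank this condition is empty. In the massless $4D$ case it is the Dirac-type constraint of [6].

Solutions of (2.3) are functions of $r$ Grassmann variables. The $D$'s and $Q$'s together generate all linear operators on such functions. Hence this function space is the graded tensor product $\Sigma_Q\otimes\Sigma_D$ of the two irreducible Clifford modules, each of dimension $2^{r/2}$.

### 2.3 Harmonic superspace

Harmonic superfields also depend smoothly on $u\in K$. We use the central basis. For $X\in\mathfrak k$ define
$$
T^u(X)\Phi=\tfrac{d}{dt}\Phi(e^{-tX}u)\big|_{t=0},\qquad \mathcal D(X)\Phi=\tfrac{d}{dt}\Phi(ue^{tX})\big|_{t=0}. \tag{2.4}
$$
The $R$-symmetry generators are $T=T^u+X^\theta$, and the $\mathcal D(X)$ are the harmonic derivatives. The harmonic projections of the spinor derivatives are $D^u(s)=D(us)$. They commute with $T$ and obey $[\mathcal D(X),D^u(s)]=D^u(Xs)$.

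A Grassmann analyticity is specified by an $\mathfrak l$-invariant subspace $L\subset S$ with $\Gamma(L,L)=0$, and by a closed connected subgroup $H\subset K$ preserving $L$. An analytic superfield in a representation $W$ of $H$ is a family $\Phi_w$, linear in $w\in W$, such that
$$
D^u(s)\Phi_w=0\quad(s\in L),\qquad \Phi_w(uh)=\Phi_{hw}(u)\quad(h\in H). \tag{2.5}
$$
When $H$ is a maximal torus, $W$ is just a set of harmonic charges $\mu$. For $\mathcal N=2$, $L$ corresponds to $D^+_\alpha,\bar D^+_{\dot\alpha}$.

In four dimensions we use the conventions of [6]: $\{D^i_\alpha,\bar D_{j\dot\alpha}\}=-4i\delta^i_j\partial_{\alpha\dot\alpha}$, $\ \Box=2\partial^{\alpha\dot\alpha}\partial_{\alpha\dot\alpha}$ and $\varepsilon_{12}=1$.

## 3 Casimir operators

### 3.1 Superspin and $U(1)$ Casimir operators

Choose a symmetric matrix $\Gamma^{AB}$ with $\Gamma_{AC}\Gamma^{CD}\Gamma_{DB}=\Gamma_{AB}$, and define
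$$
\sigma(X)=\tfrac14X^A{}_C\Gamma^{CB}[D_A,D_B],\qquad \sigma_Q(X)=-\tfrac14X^A{}_C\Gamma^{CB}[Q_A,Q_B]. \tag{3.1}
$$
The image of $\Gamma^{AB}$ in $\bar S\otimes\bar S$ is the inverse of the form on $\bar S$. So on solutions of (2.3) these operators do not depend on the choice of $\Gamma^{AB}$. They are the spinor representations of $\mathfrak l\oplus\mathfrak k$ on $\Sigma_D$ and $\Sigma_Q$. From $[[D_A,D_B],D_C]=2D_A\Gamma_{BC}-2D_B\Gamma_{AC}$ we get
$$
[\sigma(X),D(s)]=D(Xs),\qquad[\sigma_Q(X),Q(s)]=Q(Xs). \tag{3.2}
$$

The difference $X^\theta-\sigma(X)-\sigma_Q(X)$ commutes with all $D$'s and $Q$'s, so it is a number. This number is zero, because each term is traceless. Indeed, the last two are sums of commutators, and the trace of the first is proportional to $\operatorname{tr}_{\bar S}X=0$.

Subtracting $\sigma_Q$ from the full generators therefore gives
$$
\hat X=\mathcal M(X)+\sigma(X)\quad(X\in\mathfrak l),\qquad \hat T(X)=T^u(X)+\sigma(X)\quad(X\in\mathfrak k). \tag{3.3}
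$$
These operators represent $\mathfrak l\oplus\mathfrak k$ and commute with the supercharges.

For $P^2\neq0$, let $\hat J_{mn}$ be the operator $\hat X$ for the Lorentz generator projected transversally to $P$. It is a Lorentz tensor, and the superspin Casimirs are
$$
\hat J^{m_1}{}_{m_2}\hat J^{m_2}{}_{m_3}\cdots\hat J^{m_{2n}}{}_{m_1},\qquad \varepsilon^{m\,n_1n_2\cdots}P_m\hat J_{n_1n_2}\cdots\quad(d\text{ odd}). \tag{3.4}
$$
For $P^2=0$, the null rotations act trivially in every finite-dimensional irreducible representation of the little algebra, and one uses the Casimirs of $so(d-2)$. Each $U(1)$ generator $R$ gives one more Casimir, $\hat R$.

### 3.2 Superisospin Casimir operators

Since $K$ is simply connected, $\sigma$ integrates to a representation $U$ of $K$, with $U(e^X)=e^{\sigma(X)}$. Define the *bridge* $\mathcal U$ by
$$
(\mathcal U\Psi)(u)=U(u)\Psi(u). \tag{3.5}
$$
It is built from spinor derivatives, so it commutes with $Q$. It also commutes with $\hat X$, because $[\mathfrak l,\mathfrak k]=0$. Exponentiating (3.2), and differentiating $U(e^{-tX}u)$ and $U(ue^{tX})$, we find
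$$
\mathcal UD(s)\,\mathcal U^{-1}=D^u(s),\qquad \mathcal UT^u\mathcal U^{-1}=\hat T,\qquad \mathcal U^{-1}\mathcal D(X)\,\mathcal U=\mathcal D(X)+\sigma(X). \tag{3.6}
$$
The long harmonic derivatives are defined as $\nabla(X)=\mathcal U\mathcal D(X)\mathcal U^{-1}$. By (3.6),
$$
\boxed{\;\nabla(X)=\mathcal D(X)-\tfrac14X^A{}_C\Gamma^{CB}[D^u_A,D^u_B]\;} \tag{3.7}
$$

The operators $\mathcal D(X)$ represent $\mathfrak k$ and commute with $D(s)$, $Q$, $T^u$ and $\hat X$. Conjugating these statements by $\mathcal U$ gives
$$
[\nabla(X),\nabla(Y)]=\nabla([X,Y]),\qquad[\nabla,D^u]=[\nabla,Q]=[\nabla,\hat T]=[\nabla,\hat X]=0. \tag{3.8}
$$
Thus $\nabla$ preserves every Grassmann analyticity, and it commutes with $T=\hat T+\sigma_Q$. It is Lorentz invariant, since (3.7) is covariant and independent of the choice of $\Gamma^{AB}$.

Let $X_a$ be a basis of $\mathfrak k$, and let $c$ be a symmetric invariant tensor. The left and right Casimirs of a group agree up to the sign $(-1)^n$. Conjugating this equality by $\mathcal U$ gives all the superisospin Casimirs:
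$$
C_c=c^{a_1\dots a_n}\nabla(X_{a_1})\cdots\nabla(X_{a_n})=(-1)^nc^{a_1\dots a_n}\hat T(X_{a_1})\cdots\hat T(X_{a_n}). \tag{3.9}
$$

**Uniqueness.** On scalar superfields, add to $\nabla(X)$ a term without harmonic derivatives, and require (3.8) again. The term commutes with all $Q$ and $D^u$, so it is a function of $u$. It commutes with $\hat T$, so it is constant. The algebra then forces it to vanish, since $\mathfrak k=[\mathfrak k,\mathfrak k]$.

**Completeness.** At fixed $P$, a finite-dimensional multiplet with $Q(S_0)=0$ is a module over the Clifford algebra of the $Q$'s. Hence it has the form $\Sigma_Q\otimes M$, where $M$ carries the generators $X-\sigma_Q(X)$. It is irreducible exactly when $M$ is. The Casimirs of a reductive Lie algebra separate its finite-dimensional irreducible representations. So, for a given momentum orbit and given central charges, the operators above separate the irreducible multiplets, up to overall statistics.

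### 3.3 Explicit forms

**$4D$, any $\mathcal N$, no central charges.** Here $K=SU(\mathcal N)$, and capital indices denote harmonic projections. Put $B^\alpha_J=\frac{i}{\Box}\partial^{\alpha\dot\alpha}\bar D_{J\dot\alpha}$, so that $\{D^I_\alpha,B^\beta_J\}=\delta^I_J\delta^\beta_\alpha$. Then
$$
\nabla^I_J=\mathcal D^I_J-s^I_J+\frac1{\mathcal N}\delta^I_J\,s^M_M,\qquad s^I_J=\tfrac12[D^I_\alpha,B^\alpha_J]. \tag{3.10}
$$
Indeed, $[s^I_J,D^M]=\delta^M_JD^I$ and $[s^I_J,\bar D_M]=-\delta^I_M\bar D_J$, as (3.2) requires. We normalize $R$ so that $D^I$ has charge $+1$. Then $\hat R=\mathcal M(R)+s^M_M$.

**Eight supercharges.** The minimal $6D$ and $5D$ algebras, and $4D,\ \mathcal N=2$ with central charges, all have $K=SU(2)$. The only non-zero anticommutator is $\{D^+_a,D^-_b\}=\Omega_{ab}$, where $\Omega$ is an antisymmetric $4\times4$ matrix of rank $r/2$. Let $\Omega^{ab}$ be antisymmetric, with $\Omega_{ac}\Omega^{cd}\Omega_{db}=\Omega_{ab}$. Writing $D^{\pm\pm},D^0$ for the harmonic derivatives, eq. (3.7) becomes
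$$
\nabla^{\pm\pm}=D^{\pm\pm}\mp\tfrac12\Omega^{ab}D^\pm_aD^\pm_b,\qquad \nabla^0=D^0-\frac r4+\Omega^{ab}D^-_aD^+_b. \tag{3.11}
$$

In four dimensions $D_a=(D_\alpha,\bar D_{\dot\alpha})$. In the conventions of [16],
$$
\Omega_{\alpha\dot\alpha}=-4i\partial_{\alpha\dot\alpha},\qquad \Omega_{\alpha\beta}=2z\varepsilon_{\alpha\beta},\qquad\Omega_{\dot\alpha\dot\beta}=2\bar z\varepsilon_{\dot\alpha\dot\beta},
$$
with $z=i\partial_5+\partial_6$ and $\bar z=i\partial_5-\partial_6$. Then $\operatorname{Pf}\Omega=4(\Box+z\bar z)$. At full rank $\Omega^{ab}=-\varepsilon^{abcd}\Omega_{cd}/(2\operatorname{Pf}\Omega)$, with $\varepsilon^{1234}=1$. This gives
$$
\nabla^{\pm\pm}=D^{\pm\pm}\pm\frac{i\partial^{\alpha\dot\alpha}D^\pm_\alpha\bar D^\pm_{\dot\alpha}+\frac12\bar z\,D^\pm_1D^\pm_2+\frac12z\,\bar D^\pm_{\dot1}\bar D^\pm_{\dot2}}{\Box-\partial_5^2-\partial_6^2}. \tag{3.12}
$$
For $z=0$ these are the operators of [6]. For $z\neq0$ they have the form suggested in the outlook of [6], with all coefficients now fixed.

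## 4 Superisospin expansions

### 4.1 The general formula

Write an analytic superfield as $\Phi=\mathcal U\Psi$. By (3.6), the conditions (2.5) become
$$
D(s)\Psi_w=0\quad(s\in L),\qquad U(h)\Psi_w(uh)=\Psi_{hw}(u).
$$
The first condition no longer contains harmonics. It says that $\Psi$ takes values in $E\otimes\Sigma_Q\otimes\Sigma^L$, where
$$
\Sigma^L=\{v\in\Sigma_D:\ D(L)v=0\}.
$$

By the Peter–Weyl theorem, functions on $K$ decompose as $\bigoplus_\lambda V^*_\lambda\otimes V_\lambda$. Here $V_\lambda$ has highest weight $\lambda$, $T^u$ acts on $V_\lambda^*$ and $\mathcal D$ acts on $V_\lambda$. The second condition says that $w\mapsto\Psi_w$ intertwines the actions of $H$ on $W$ and on $V_\lambda\otimes\Sigma^L$. The space of analytic superfields at momentum $P$ is therefore
$$
\boxed{\;\bigoplus_\lambda\ \Sigma_Q\otimes V_\lambda^*\otimes\Big[E\otimes\operatorname{Hom}_H\big(W,\ V_\lambda\otimes\Sigma^L\big)\Big]\;} \tag{4.1}
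$$
For smooth superfields the sum converges in the usual sense of harmonic expansions.

The supercharges act only on $\Sigma_Q$, the operators $\hat T$ only on $V_\lambda^*$, and $\hat X$ only on the bracket. We call $\lambda$, the representation carried by $\nabla$, the superisospin. **The superspins and $U(1)$ charges that accompany $\lambda$, with their multiplicities, are the irreducible $\mathfrak l$-components of the bracket in (4.1).** For $P^2=0$, "components" means composition factors.

It remains to describe $\Sigma^L$. Let $\bar L$ be the image of $L$ in $\bar S$. Split $\bar S=\bar L\oplus M\oplus\bar L'$, where $\bar L'$ is isotropic and dual to $\bar L$, and $M$ is orthogonal to both. Then $\Sigma^L$ is the spinor module of $M\simeq\bar L^\perp/\bar L$.

If $X$ preserves $L$, then $\sigma(X)$ contains only terms of the types $\bar L\bar L$, $\bar LM$, $\bar L\bar L'$ and $MM$. The first two annihilate $\Sigma^L$. The third is $\frac12X^a{}_b[D(l_a),D(l'^b)]$ in dual bases, and on $\Sigma^L$ it equals $\frac12X^a{}_a$. The fourth is the spinor representation $\sigma_M$ of $M$. Hence
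$$
\sigma(X)\big|_{\Sigma^L}=\tfrac12\operatorname{tr}_{\bar L}X+\sigma_M(X). \tag{4.2}
$$
This is the general form of the charge shift. For a maximal analyticity $M=0$, and $\nabla(X)=\mathcal D(X)-\frac12\operatorname{tr}_{\bar L}X$ on analytic superfields, for every $X\in\mathfrak k$ that preserves $L$.

**Eight supercharges.** Here $M=0$, and $\bar L$ consists of $r/2$ derivatives of charge $+1$. The algebra $\mathfrak l$ preserves the symplectic form $\Omega$ on $\bar L$, so its trace vanishes and the superspin is given by $E$. For harmonic charge $k$, each of the following superisospins occurs once with every component of $E$:
$$
I=\tfrac12\Big|k-\frac r4\Big|+n,\qquad n=0,1,2,\dots \tag{4.3}
$$
The shift is $-2$ at full rank, $r=8$, and $-1$ on the massless or BPS shell, $r=4$.

### 4.2 $(\mathcal N,p,q)$ analytic superfields

Take $d=4$, no central charges and $\Box\neq0$. Impose $D^I\Phi=0$ for $I\le p$ and $\bar D_J\Phi=0$ for $J>\mathcal N-q$, where $p+q\le\mathcal N$. Let $\Phi$ have torus charges $\mu$.

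For each $I$ we have $s^I_I=D^I_\alpha B^\alpha_I-1$, with no sum over $I$. This is the occupation number of two fermionic oscillators, minus one. It equals $+1$ for $I\le p$ and $-1$ for $I>\mathcal N-q$. For each remaining index it takes the values $t_I=\pm1$ on spin singlets and $t_I=0$ on a spin doublet.

Let $m_\lambda(\nu)$ be the multiplicity of the weight $\nu$ in $V_\lambda$, and let $n_0(t)$ be the number of zeros in $t$. By (4.1), superisospin $\lambda$ comes with the superspins
$$
\bigoplus_{t\in\{0,\pm1\}^{\mathcal N-p-q}}m_\lambda(\mu-\tau_t)\ \ E\otimes\big(\text{spin }\tfrac12\big)^{\otimes n_0(t)},\qquad \tau_t=(\underbrace{1,\dots,1}_p,\,t,\,\underbrace{-1,\dots,-1}_q). \tag{4.4}
$$
Weights are taken modulo $(1,\dots,1)$. The term labelled by $t$ has $\hat R=\mathcal M(R)+p-q+\sum t_I$.

As a check, take $\mathcal N=4$ and $p=q=2$, so that $\tau$ has Dynkin labels $[0,2,0]$. A scalar superfield with $\mu=[0,n,0]$, annihilated by all raising harmonic derivatives, contains only $\lambda=[0,n-2,0]$. For $n=2$ this gives the $128+128$ components of the current multiplet. For $n=1$ nothing survives off shell. Both facts agree with the known short multiplets [13].

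### 4.3 Projectors

The generators $\hat T$ integrate to the action $\Phi(u)\mapsto U(g)\Phi(g^{-1}u)$. Let $\chi_\lambda$ be the character of $V_\lambda$ and $dg$ the normalized Haar measure. By the orthogonality of characters, the projector on superisospin $\lambda$ is
$$
(\Pi_\lambda\Phi)(u)=\dim V_\lambda\int_K dg\ \chi_\lambda(g)\,U(g)\,\Phi(g^{-1}u). \tag{4.5}
$$
It commutes with $Q$, $D^u$ and $\mathcal D$.

For $K=SU(2)$, the projectors were written in [6] as series in $(\nabla^{\mp\mp})^n(\nabla^{\pm\pm})^n$, which seem to contain multiple poles in $\Box$. These poles cancel on analytic superfields. To see this, work at full rank and write $D^{--}=\nabla^{--}+\sigma^{--}$, with $\sigma^{--}=-\frac12\Omega^{ab}D^-_aD^-_b$. The two terms commute by (3.8). For analytic $\varphi$,
$$
(\sigma^{--})^2=\frac{2\,D^-_1D^-_2D^-_3D^-_4}{\operatorname{Pf}\Omega},\qquad D^+_1D^+_2D^+_3D^+_4\,D^-_1D^-_2D^-_3D^-_4\,\varphi=(\operatorname{Pf}\Omega)^2\varphi. \tag{4.6}
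$$
Expand $(D^{--})^{n+2}\varphi$ binomially and apply $(D^+)^4:=-\frac14D^+_1D^+_2D^+_3D^+_4$. Only the term quadratic in $\sigma^{--}$ survives, and we obtain
$$
(\nabla^{--})^n\varphi=-\frac{(D^+)^4(D^{--})^{n+2}\,\varphi}{(n+1)(n+2)\,(\Box+z\bar z)}. \tag{4.7}
$$
The case $n=0$ is a familiar identity [5]. Since $\nabla^{++}=D^{++}$ on analytic superfields, every term of the projector series has at most a simple pole.

## 5 Massless and BPS cases

Sections 3.1, 3.2 and 4.1 hold at any rank, so no new operators are needed here. For eight supercharges, however, they take a simple local form.

When $\Omega$ has rank two, $\Omega n\Omega=\frac12\operatorname{tr}(n\Omega)\,\Omega$ for every antisymmetric matrix $n^{ab}$. So we may choose
$$
\Omega^{ab}=\frac{2n^{ab}}{n^{cd}\Omega_{dc}}. \tag{5.1}
$$
Insert this into (3.11) and clear the denominator. The result is linear in $n$, while $\nabla$ does not depend on $n$. Comparing coefficients gives, on solutions of (2.3),
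$$
\begin{aligned}
\Omega_{ab}\nabla^{\pm\pm}&=\Omega_{ab}D^{\pm\pm}\pm D^\pm_aD^\pm_b,\\
\Omega_{ab}\nabla^{0}&=\Omega_{ab}(D^0-1)-D^-_aD^+_b+D^-_bD^+_a.
\end{aligned}\tag{5.2}
$$

**Massless case.** Take $(a,b)=(\alpha,\dot\alpha)$ and divide by $-4i$. The right-hand sides become exactly the super-isohelicity operators of [6], so that
$$
\mathbb W^{\pm\pm}_{\alpha\dot\alpha}=\partial_{\alpha\dot\alpha}\nabla^{\pm\pm},\qquad\mathbb W^0_{\alpha\dot\alpha}=\partial_{\alpha\dot\alpha}\nabla^0.
$$
The infinite-dimensional algebra found there is thus $su(2)$ multiplied by powers of the momentum. Its tensor Casimir equals $I(I+1)\,\partial_{\alpha\dot\alpha}\partial_{\beta\dot\beta}$. The number $g_0$ of [6] is the eigenvalue of $\nabla^0$.

**Massive BPS case.** For $z\ne0$, the component $(a,b)=(1,2)$ gives
$$
\nabla^{\pm\pm}=D^{\pm\pm}\pm\frac{1}{2z}D^\pm_1D^\pm_2. \tag{5.3}
$$
The BPS shell lies exactly at the pole of (3.12), but on it the long derivatives are local in space-time.

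**Massless case for any $\mathcal N$.** Only one oscillator survives for each index $I$. So (4.4) holds with $\tau_t=(\frac12,\dots,\frac12,\,t,\,-\frac12,\dots,-\frac12)$ and $t_I=\pm\frac12$, and without the spin-$\frac12$ factors. If the surviving component of $D^I$ has helicity $+\frac12$, the superhelicity $\hat X$ is the helicity in $E$ plus half the sum of the entries of $\tau_t$. The superhelicity used in [6] differs from this one by a multiple of $\hat R$.

## 6 Examples

### 6.1 Hypermultiplets with central charge

At full rank, $q^+$ and $\omega$ have $\nabla^0=-1$ and $-2$. The operators $\nabla^{++}$ and $(\nabla^{++})^2$, respectively, are injective on these weights. Hence $D^{++}q^+=0$ and $(D^{++})^2\omega=0$ have solutions only at $\Box+z\bar z=0$.

Both equations imply $(D^{--})^2\varphi=0$, where $\varphi=q^+$ or $\omega$. Applying $D^+$ three times gives, in turn,
$$
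D^-_aD^{--}\varphi=0,\qquad D^-_aD^-_b\varphi=\Omega_{ab}D^{--}\varphi,\qquad\Omega_{[ab}D^-_{c]}\varphi=0. \tag{6.1}
$$
Contracting the last equation with a null vector of $\Omega$, and using analyticity, we obtain (2.3). So section 5 applies, and on shell $\nabla^0q^+=0$ and $\nabla^0\omega=-\omega$.

The equations of motion then select $I=0$ for $q^+$ and $I=\frac12$ for $\omega$, with $4$ and $8$ states. The massless values found in [6] therefore persist for any central charge, and also in $5D$ and $6D$.

### 6.2 $\mathcal N=2$ supergravity and higher spins

The spin-$s$ multiplet of [17], with $s\ge2$, is described by the analytic potentials
$$
h^{++}_{\alpha(s-1)\dot\alpha(s-1)},\qquad h^{++}_{\alpha(s-2)\dot\alpha(s-2)},\qquad h^{+3}_{\alpha(s-1)\dot\alpha(s-2)}\ \text{and its conjugate}.
$$
We need only the triangular form of their transformations. The gauge variations are $\delta h^{+3}=D^{++}\lambda^+$ and $\delta h^{++}=D^{++}\lambda+O(\lambda^+)$. Under supersymmetry the $h^{+3}$ are ordinary superfields, while the $h^{++}$ acquire extra terms linear in $h^{+3}$.

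For $\Box\ne0$, the map $\lambda^+\mapsto D^{++}\lambda^+$ takes $\nabla^0=-1$ to $\nabla^0=+1$ and is bijective. So the supersymmetric gauge $h^{+3}=0$ can be reached, and it fixes $\lambda^+$ completely. The remaining map $\lambda\mapsto D^{++}\lambda$ takes $\nabla^0=-2$ to $\nabla^0=0$, and it removes everything except $I=0$. Decomposing the Lorentz indices, we find the off-shell superspins
$$
Y=s-1\ \text{ once},\qquad Y=0,1,\dots,s-2\ \text{ twice each},\qquad\text{all with }I=0. \tag{6.2}
$$
This amounts to $16[s^2+(s-1)^2]$ components. For $s=2$ it gives the $40+40$ components of minimal supergravity.

### 6.3 $\mathcal N=3$ super Maxwell theory

This theory [10] uses $(3,1,1)$ analytic superfields. Put
$$
(e_1,e_2,e_3)=(\nabla^1_2,\nabla^2_3,\nabla^1_3),\qquad(f_1,f_2,f_3)=(\nabla^2_1,\nabla^3_2,\nabla^3_1).
$$
The $e_i$ carry the roots $\alpha_1$, $\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$. By (3.10), on analytic superfields they coincide with the ordinary harmonic derivatives.

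The prepotentials $V_i$ have charges $\alpha_i$. Their gauge variation, their curvature, and the left-hand side of the Bianchi identity define a complex:
$$
\begin{aligned}
\mathsf d\Lambda&=(e_1\Lambda,\ e_2\Lambda,\ e_3\Lambda),\\
\mathsf dV&=(e_1V_2-e_2V_1-V_3,\ \ e_1V_3-e_3V_1,\ \ e_2V_3-e_3V_2),\\
\mathsf dF&=e_3F_{12}-e_2F_{13}+e_1F_{23}.
\end{aligned}\tag{6.3}
$$
The equation of motion is $\mathsf dV=0$.

The ordinary lowering derivatives break analyticity, but the $f_i$ do not. For $\Box\ne0$ we can therefore define an adjoint complex on analytic superfields:
$$
\begin{aligned}
\mathsf d^*V&=f_1V_1+f_2V_2+f_3V_3,\\
\mathsf d^*F&=(-f_2F_{12}-f_3F_{13},\ \ f_1F_{12}-f_3F_{23},\ \ f_1F_{13}+f_2F_{23}-F_{12}),\\
\mathsf d^*G&=(f_3G,\ -f_2G,\ f_1G).
\end{aligned}\tag{6.4}
$$

By (4.4) there are three sectors, labelled by $\hat R=t=0,\pm1$. The superspin is $\frac12$ for $t=0$ and $0$ for $t=\pm1$. In sector $t$, the neutral parameter $\Lambda$ has the $\nabla$-weight $\nu_t=(t-1,-t-1)$ in Dynkin labels. Appendix B shows that
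$$
\mathsf d\,\mathsf d^*+\mathsf d^*\mathsf d=\Delta,\qquad \Delta=\tfrac12\nabla^I_J\nabla^J_I+1-\tfrac13\hat R^2. \tag{6.5}
$$
So $\Delta$ is a Casimir operator of the superalgebra. On superisospin $(a,b)$ it equals
$$
\tfrac13\big[(a+1)^2+(a+1)(b+1)+(b+1)^2-t^2\big]>0.
$$

**Green operator.** Since $\Delta$ is invertible and commutes with $\mathsf d$ and $\mathsf d^*$, the complex (6.3) is exact for $\Box\ne0$. The supersymmetric gauge $\mathsf d^*V=0$ is reached with $\Lambda=-\Delta^{-1}\mathsf d^*V$. In this gauge, the equation $\mathsf dV=J$ with a conserved source, $\mathsf dJ=0$, has the unique solution
$$
\boxed{\;V=\Big(\tfrac12\nabla^I_J\nabla^J_I+1-\tfrac13\hat R^2\Big)^{-1}\mathsf d^*J\;} \tag{6.6}
$$

**Off-shell content.** By exactness, $\mathsf d$ is injective on gauge parameters. Hence the multiplet with superisospin $\lambda=(a,b)$ and $\hat R=t$ occurs in $V$, modulo gauge transformations,
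$$
n=\sum_{i=1}^3m_\lambda(\nu_t+\alpha_i)-m_\lambda(\nu_t)
$$
times. Appendix A evaluates this number:
$$
\boxed{\;n(a,b;t)=\begin{cases}2\min(a,b)+2-\delta_{a-b,\,2t},& a-b\equiv2t\pmod 3,\\[2pt] 0,&\text{otherwise.}\end{cases}\;} \tag{6.7}
$$
For $\mathcal N=2$, gauge freedom leaves a single multiplet. For $\mathcal N=3$, every superisospin of the allowed triality survives, with unbounded multiplicities. Eq. (6.7) is the exact count of the infinite set of auxiliary fields of [10], together with the physical ones.

## 7 Summary of Casimir operators and outlook

For any Poincaré superalgebra in $d\geq4$ with scalar central charges, the Casimir operators on harmonic superfields are:

- $P^2$ and the central charges;
- the superspin or superhelicity operators and the $U(1)$ charges, built from (3.3);
- the superisospin operators (3.9), built from the long derivatives (3.7).

Their spectrum on any analytic superfield is given by (4.1). The examples are collected below.

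| Superfield | Superspin | Superisospin |
|---|---|---|
| $q^+$, off shell, any $z$ | $0$ | $\frac12,\frac32,\dots$ |
| $q^+$, massless or BPS shell | $0$ | $0$ |
| $\omega$, massless or BPS shell | $0$ | $\frac12$ |
| $\mathcal N=2$ spin $s$, off shell | eq. (6.2) | $0$ |
| $\mathcal N=3$ gauge multiplet, off shell | $\frac12$ for $\hat R=0$; $\ 0$ for $\hat R=\pm1$ | eq. (6.7) |

The construction has three limitations. At degenerate momenta it applies to superfields obeying (2.3), which gauge potentials in general do not. The operators are rational in the momentum, so we do not settle which massless Casimirs are polynomial in the generators, a question raised in [9]. Finally, we used that $\{D,D\}$ commutes with $D$. This fails in AdS superspace, and that extension, also proposed in [6], remains open.

## A $SU(3)$ multiplicities

Let $\lambda=(a,b)$, and let $\nu$ be dominant with $\lambda-\nu=k_1\alpha_1+k_2\alpha_2$ for integers $k_1,k_2$. Write both weights as partitions of the same size. Gelfand–Tsetlin patterns of weight $\nu$ correspond to the integers $x$ with
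$$
\max(\lambda_2,\ \nu_1,\ \nu_1+\nu_2-\lambda_2)\le x\le\min(\lambda_1,\ \nu_1+\nu_2-\lambda_3).
$$
Using $k_1=\lambda_1-\nu_1$ and $k_2=\nu_3-\lambda_3$, their number is
$$
m_\lambda(\nu)=\max\{0,\ 1+\min(a,b,k_1,k_2)\}. \tag{A.1}
$$
If $\lambda-\nu$ is not in the root lattice, then $m_\lambda(\nu)=0$. This gives the triality condition in (6.7).

**Sector $t=0$.** Here $\nu_0=-\alpha_3$, and Weyl symmetry gives $n=m_\lambda(0,0)+m_\lambda(1,1)$. By the symmetry $a\leftrightarrow b$ we may take $b=a+3j$ with $j\geq0$. Then $(k_1,k_2)=(a+j,a+2j)$ for $\nu=(0,0)$, and both numbers are smaller by one for $\nu=(1,1)$. Hence $n=2a+2-\delta_{j,0}$.

**Sector $t=1$.** The weights $\nu_1$ and $\nu_1+\alpha_i$ are $(0,-2)$ and $(2,-3),(-1,0),(1,-1)$. Passing to dominant weights,
$$
n=m_\lambda(1,2)+2m_\lambda(0,1)-m_\lambda(2,0).
$$
Put $b=a+1+3j$. For these three weights, in this order, $(k_1,k_2)$ equals $(a+j-1,\,a+2j-1)$, $(a+j,\,a+2j)$ and $(a+j-1,\,a+2j)$. Eq. (A.1) gives:

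| | $m_\lambda(1,2)$ | $m_\lambda(0,1)$ | $m_\lambda(2,0)$ | $n$ |
|---|---|---|---|---|
| $j\ge1$ | $a+1$ | $a+1$ | $a+1$ | $2a+2$ |
| $j=0$ | $a$ | $a+1$ | $a$ | $2a+2$ |
| $j=-1$ | $b$ | $b+1$ | $b+1$ | $2b+1$ |
| $j\le-2$ | $b+1$ | $b+1$ | $b+1$ | $2b+2$ |

The exceptional row has $a-b=2$. The sector $t=-1$ follows by $a\leftrightarrow b$. This proves (6.7).

## B The $\mathcal N=3$ Laplacian

We verify (6.5) directly. The relations $[\nabla^I_J,\nabla^M_N]=\delta^M_J\nabla^I_N-\delta^I_N\nabla^M_J$ give $[e_1,e_2]=e_3$ and $[f_2,f_1]=f_3$, whence $\mathsf d^2=\mathsf d^{*2}=0$. They also give
$$
[e_1,f_2]=[e_2,f_1]=0,\quad[e_1,f_3]=-f_2,\quad[e_2,f_3]=f_1,\quad[e_3,f_1]=-e_2,\quad[e_3,f_2]=e_1.
$$
These relations cancel all off-diagonal entries of $\mathsf d\mathsf d^*+\mathsf d^*\mathsf d$. For example, $V_3$ enters the first component with the coefficient $[e_1,f_3]+f_2=0$.

Normalize $(\alpha_i,\alpha_i)=2$ and put $\rho=\alpha_3$. Consider a component of harmonic charge $\beta$, whose $\nabla$-weight is $w=\nu_t+\beta$. Its diagonal entry is
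$$
\sum_if_ie_i+(w,\beta)+c,
$$
where $c=1$ for $V_3$ and $F_{12}$, and $c=0$ otherwise. On the weight $w$ we have $\nabla^I_J\nabla^J_I=2\sum_if_ie_i+(w,w+2\rho)$. So the entry equals
$$
\tfrac12\big[\nabla^I_J\nabla^J_I-(\nu_t,\nu_t+2\rho)\big]+\big[\tfrac12(\beta,\beta)-(\rho,\beta)+c\big].
$$
The second bracket vanishes for each charge that occurs, namely $\beta=0$, $\alpha_1$, $\alpha_2$, $\alpha_3$, $\alpha_1+\alpha_3$, $\alpha_2+\alpha_3$ and $2\alpha_3$.

Finally, $\nu_t+\rho=(t,-t)$ has squared length $\frac23t^2$, and $(\rho,\rho)=2$. Hence $(\nu_t,\nu_t+2\rho)=\frac23t^2-2$, which gives (6.5).
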